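\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amsthm,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{rmq}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ZP}{\mathbb{ZP}}
\newcommand{\Su}{\mathbf S}
\newcommand{\M}{\mathbf M}
\newcommand{\B}{\mathbf B}
\newcommand{\SM}{(\Su,\M)}

\begin{document}

\title{Quasi-cluster algebras of finite type from $2\times 2$ determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dupont and Palesi showed that a quasi-cluster algebra is of finite type exactly when its surface is a disc or a M\"obius strip, and that its quasi-cluster monomials are then a linear basis. We give an elementary proof of both statements.

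We represent each quasi-cluster variable of the disc and of the M\"obius strip by an explicit binomial. The quasi-cluster monomials are independent because their leading terms are distinct, and they span because of the Pl\"ucker relation.
\end{abstract}

\maketitle

\section{Introduction}

The search for linear bases has been part of the theory of cluster algebras since its foundation by Fomin and Zelevinsky \cite{FZ1}. In finite type the cluster monomials form such a basis, by a theorem of Caldero and Keller \cite{CK}. For the cluster algebras that Fomin, Shapiro and Thurston attached to oriented surfaces \cite{FST}, bases were constructed by Musiker, Schiffler and Williams \cite{MSW}. Dupont and Palesi \cite{DP} removed the orientability assumption by attaching a \emph{quasi-cluster algebra} $\mathcal A_{\SM}$ to every unpunctured marked surface $\SM$. Their main structural result \cite[Theorems 7.2 and 7.5]{DP} says that $\mathcal A_{\SM}$ is of finite type only for the disc and the M\"obius strip, and that the \emph{quasi-cluster monomials} are a basis in these two cases. Positivity \cite{Wilson} and matrix formulae \cite{GPW} have since been obtained for these algebras, but we know of no other proof of the basis theorem for the M\"obius strip.

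The proof in \cite{DP} first extends Penner's coordinates on the decorated Teichm\"uller space to non-orientable surfaces. Spanning is deduced from skein relations for arbitrary curves, which are established case by case in the hyperbolic plane. For linear independence, one passes to the annulus covering the M\"obius strip and invokes the generic basis of its cluster algebra. Odd powers of the one-sided curve then need a further argument.

We reprove the classification in Theorem \ref{thm:classification} and the basis theorem in Theorem \ref{thm:basis}, with the same coefficients as in \cite{DP} and without any of these tools. We attach a binomial to each quasi-arc, and a combinatorial \emph{type} to each product of quasi-arcs. Modulo lower terms, a product depends only on its type, and the Pl\"ucker relation reduces any type to those of quasi-cluster monomials. Conversely, the type of a quasi-cluster monomial can be read from its leading term. Apart from the definitions and elementary surface topology, we use only the connectedness of the flip graph, which is already needed for $\mathcal A_{\SM}$ to be independent of the initial seed.

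For the disc, this is the classical proof of Kempe's theorem on non-crossing graphs \cite{Kempe}, see \cite[Theorem 2.2]{HMSV}. Its meaning for cluster algebras is noted in \cite[Section 12]{FZ2}, and the leading term argument can be found for instance in \cite{Lehner}. Our contribution is to carry that proof over to the M\"obius strip. The binomials are $\lambda$-lengths written as determinants, following Penner \cite{Penner} and Fock and Goncharov \cite{FG}, and the diagonal glide reflection that we use appears in \cite[Section 4]{DP}. The filtration in the proof of Theorem \ref{thm:basis} is analogous to the filtration of Temperley--Lieb algebras by through strands \cite{GL}.

\section{Preliminaries}

We recall the definitions of \cite{DP}.

\subsection{Marked surfaces and quasi-arcs}
Let $\Su$ be a compact connected surface with non-empty boundary, and let $\M\subset\partial\Su$ be a finite set meeting every boundary component. Discs with fewer than four marked points are excluded. The set $\M$ cuts $\partial \Su$ into \emph{boundary segments}, which form a set $\B$. An \emph{arc} is a simple path between marked points which is neither contractible nor isotopic to a boundary segment. A \emph{quasi-arc} is an arc or a one-sided simple closed curve. All of these are taken up to isotopy.

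By a \emph{curve} we mean a quasi-arc or a boundary segment. We call two curves \emph{compatible} if they are equal or can be made disjoint away from $\M$. A \emph{quasi-triangulation} is a maximal set of pairwise compatible quasi-arcs. It is a \emph{triangulation} if it contains only arcs.

\subsection{Quasi-cluster algebras}
A \emph{quasi-seed} consists of a quasi-triangulation $T$ and of algebraically independent generators $x_t$, $t\in T\sqcup\B$, of a field $\mathcal F$ over $\Q$. Its \emph{quasi-cluster} is $\{x_t \mid t\in T\}$. The \emph{quasi-mutation} at $t\in T$ replaces $t$ by another quasi-arc $t'$, and $x_t$ by an element $x_{t'}$, according to one of the following rules \cite[Definition 5.2]{DP}.
\begin{enumerate}
\item[(E1)] The arcs $t,t'$ are the diagonals of a quadrilateral with consecutive sides $u_1,u_2,u_3,u_4$, and $x_tx_{t'}=x_{u_1}x_{u_3}+x_{u_2}x_{u_4}$.
\item[(E2)] The quasi-arcs $t,t'$ are, in either order, the arc and the one-sided curve of a M\"obius strip with one marked point and boundary $u$, and $x_tx_{t'}=x_u$.
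\item[(E3)] The arcs $t,t'$ are the two loops enclosing the one-sided curve $\delta\in T$ in a M\"obius strip with two marked points and sides $u,v$, and $x_tx_{t'}=(x_u+x_v)^2+x_\delta^2x_ux_v$.
\end{enumerate}

\begin{defi}
Fix a quasi-seed and consider all the quasi-seeds obtained from it by quasi-mutations. The elements of their quasi-clusters are the \emph{quasi-cluster variables}. The algebra that they generate over $\ZP=\Z[x_u^{\pm1}\mid u\in\B]$ is the \emph{quasi-cluster algebra} $\mathcal A_{\SM}$. It is of \emph{finite type} if there are finitely many quasi-cluster variables. A \emph{quasi-cluster monomial} is a monomial in the elements of a single quasi-cluster.
\end{defi}

Any two triangulations of $\SM$, orientable or not, are joined by a finite sequence of flips of the form (E1), see \cite{Hatcher} and the further references in \cite[Section 1]{PPP}. One-sided curves can be traded for arcs by (E2). Hence \emph{every quasi-triangulation is reached from the initial quasi-seed}.

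\section{Compatible families in the disc and the M\"obius strip}

In this section and the next, $\SM$ is a disc or a M\"obius strip, with marked points $1,\dots,n$. In the disc, the curves are the chords $\alpha_{ij}$ with $1\le i<j\le n$. Everything below applies to the disc once the curves $\beta_{ij},\gamma_{ij},\delta$ are omitted.

\subsection{Curves in the M\"obius strip}
The M\"obius strip is the quotient of $\R\times[-1,1]$ by the glide reflection $\tau(s,y)=(s-n/2,-y)$. The marked points lift to the points $(i,1)$ with $i\in\Z$, which we denote by $i$, and to their images $\tau i$ on the lower side. Thus $\tau^2i=i-n$. We order these points along the boundary:
$$\cdots\prec 0\prec 1\prec 2\prec\cdots\quad\cdots\prec\tau2\prec\tau1\prec\tau0\prec\cdots.$$
The map $\tau$ reverses this order.

Up to homotopy, a path between marked points is given by the $\tau$-orbit of the pair of ends of a lift. As usual, paths can be made simple and disjoint if and only if no two of their lifts have interlaced ends. The only one-sided simple closed curve is the core $\delta$.

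\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\draw[thick] (-1.7,1)--(4.7,1);
\draw[thick] (-1.7,-1)--(4.7,-1);
\foreach \k in {-1,...,4}{
  \fill (\k,1) circle (.05);
  \node[above] at (\k,1) {$\k$};
  \fill (\k,-1) circle (.05);}
\foreach \k in {1,...,6}{\node[below] at (\k-2,-1) {$\tau\k$};}
\draw[red] (1,1) .. controls (1.5,.45) and (2.5,.45) .. (3,1);
\node[red] at (2.95,.5) {$\alpha_{13}$};
\draw[red] (-1,1) .. controls (-.5,.45) and (.5,.45) .. (1,1);
\node[red] at (-.95,.5) {$\beta_{13}$};
\draw[red] (1,1)--(2,-1);
\node[red] at (2.2,-.55) {$\gamma_{14}$};
\draw[red,dashed] (-1.7,0)--(4.7,0);
\node[red,right] at (4.7,0) {$\delta$};
\end{tikzpicture}
\end{center}
\caption{Lifts of the four kinds of curves, for $n=4$.}
\end{figure}

\begin{prop}\label{prop:curves}
The curves of the M\"obius strip are $\delta$ and
$$\alpha_{ij}=\{i,j\}\quad(1\le i<j\le n),\qquad
\beta_{ij}=\{\tau^2j,i\},\quad \gamma_{ij}=\{i,\tau j\}\quad(1\le i\le j\le n).$$
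The compatible pairs are as follows.
\begin{enumerate}
\item $\alpha_{ij}$ and $\alpha_{kl}$, unless $i<k<j<l$ or $k<i<l<j$.
\item $\alpha_{ij}$ and $\beta_{kl}$ or $\gamma_{kl}$, unless $k$ or $l$ lies strictly between $i$ and $j$.
\item $\beta_{ij}$ and $\beta_{kl}$, when one of the intervals $[i,j]$, $[k,l]$ contains the other.
\item $\beta_{ij}$ and $\gamma_{kl}$, when $[k,l]\subset[i,j]$.
\item $\gamma_{ij}$ and $\gamma_{kl}$, when $i\le k\le j\le l$ or $k\le i\le l\le j$.
\item $\delta$ and any curve other than the $\gamma_{ij}$.
\end{enumerate}
\end{prop}

\begin{proof}
A pair of points on the upper side is interlaced with none of its translates if and only if the two points are at distance at most $n$. Translating the right end into $[1,n]$ gives an $\alpha$ or a $\beta$.

Two pairs $\{i,\tau j\}$ and $\{k,\tau l\}$ are interlaced if and only if $(i-k)(j-l)<0$. The orbit of $\{i,\tau j\}$ consists of the pairs $\{k,\tau l\}$ where $k,l$ are consecutive terms of the sequence $\dots,j-n,i,j,i+n,\dots$. The path is therefore simple exactly when this sequence is non-decreasing. Its two terms in $[1,n]$ then give a $\gamma$.

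Conditions (1)--(4) are obtained by comparing the pair $\{i,j\}$, respectively $\{j-n,i\}$, with the ends of lifts of the second curve on the upper side. These ends are the integers congruent to $k$ or $l$ modulo $n$. For (5), comparing $\{k,\tau l\}$ with $\{j-n,\tau i\}$, $\{i,\tau j\}$ and $\{j,\tau(i+n)\}$ gives $i\le l$, $(i-k)(j-l)\ge0$ and $k\le j$, and the other lifts impose no condition. Finally, the $\gamma_{ij}$ are the only curves whose lifts join the two sides, which gives (6).
\end{proof}

\subsection{Types}
A \emph{family} is a finite multiset of curves. It is \emph{compatible} if its members are pairwise compatible.

\begin{defi}
The \emph{type} of a family is the triple $(A,J,e)$, where
\begin{itemize}
\item $A$ is the multiset of its members of the form $\alpha_{ij}$;
\item $J$ is the multiset of the indices of its members of the form $\beta_{ij}$ or $\gamma_{ij}$, so that $|J|$ is even;
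\item $e$ is the number of its members of the form $\beta_{ij}$ or $\delta$.
\end{itemize}
A type is \emph{reduced} if $A$ is compatible and no element of $J$ lies strictly between $i$ and $j$ for an $\alpha_{ij}\in A$. In the disc, $J=\emptyset$ and $e=0$.
\end{defi}

\begin{lem}\label{lem:types}
Taking the type is a bijection from compatible families to reduced types. Explicitly, let $J=\{j_1\le\dots\le j_{2m}\}$ and $h=\min(e,m)$. The compatible family of reduced type $(A,J,e)$ consists of $A$, of $e-h$ copies of $\delta$, and of
\begin{equation}\label{eq:family}
\beta_{j_r,\,j_{2m+1-r}}\quad(1\le r\le h),\qquad
\gamma_{j_r,\,j_{m+r-h}}\quad(h<r\le m).
\end{equation}
\end{lem}

\begin{proof}
Conditions (1) and (2) of Proposition \ref{prop:curves} say that the type is reduced. Let $h$ be the number of $\beta$'s in a compatible family. By (3) and (4), they form a nested chain which uses the $h$ smallest and the $h$ largest elements of $J$. By (5), the $\gamma$'s match the first half of the remaining elements with the second half, in increasing order. This is \eqref{eq:family}. By (6), either $\delta$ is absent and $h=e\le m$, or there is no $\gamma$ and $h=m\le e$. Conversely, the family described satisfies (1)--(6) and has type $(A,J,e)$.
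\end{proof}

\begin{exmp}
For $A=\emptyset$, $J=\{1,2,3,4\}$ and $e=0,1,2,3$, the compatible families are $\{\gamma_{13},\gamma_{24}\}$, $\{\beta_{14},\gamma_{23}\}$, $\{\beta_{14},\beta_{23}\}$ and $\{\beta_{14},\beta_{23},\delta\}$.
\end{exmp}

\section{A polynomial model}

\subsection{Relations between the binomials}
We work in the ring $\Z[z^{\pm1},p_1,\dots,p_n,q_1,\dots,q_n]$. We write $[v,w]$ for the determinant of two column vectors, and set
$$v_i=\begin{pmatrix}p_i\\ q_i\end{pmatrix}\quad(1\le i\le n),\qquad
D=\begin{pmatrix}-z&0\\0&z^{-1}\end{pmatrix}.$$
For all $i,j\in\{1,\dots,n\}$, let
\begin{align*}
a_{ij}&=[v_i,v_j]=p_iq_j-q_ip_j, &
b_{ij}&=[D^2v_j,v_i]=z^2q_ip_j-z^{-2}p_iq_j,\\
c_{ij}&=[v_i,Dv_j]=zq_ip_j+z^{-1}p_iq_j, &
d&=z-z^{-1}.
\end{align*}
Expanding gives
\begin{equation}\label{eq:linear}
b_{ij}=d\,c_{ij}-a_{ij},\qquad c_{ji}=c_{ij}+d\,a_{ij}.
\end{equation}
Since $\det D=-1$, the Pl\"ucker relation
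$[w_1,w_3][w_2,w_4]=[w_1,w_2][w_3,w_4]+[w_1,w_4][w_2,w_3]$
gives, for all indices,
\begin{align}
a_{ik}a_{jl}&=a_{ij}a_{kl}+a_{il}a_{jk},\label{eq:aa}\\
a_{ik}c_{jl}&=a_{ij}c_{kl}+a_{jk}c_{il},\label{eq:ac}\\
c_{ik}c_{jl}&=c_{il}c_{jk}-a_{ij}a_{kl}.\label{eq:cc}
\end{align}

We attach a binomial $f(t)$ to each curve $t$ by
$$f(\alpha_{ij})=a_{ij},\qquad f(\beta_{ij})=b_{ij},\qquad f(\gamma_{ij})=c_{ij},\qquad f(\delta)=d.$$
For a family $\sigma$ we put $f(\sigma)=\prod_{t\in\sigma}f(t)$, and we let $R$ be the ring generated by the $f(t)$.

\begin{prop}\label{prop:exchange}
The binomials $f(t)$ satisfy the relations \emph{(E1)}, \emph{(E2)} and \emph{(E3)}.
\end{prop}

\begin{proof}
In the disc, (E1) is \eqref{eq:aa}. In the M\"obius strip, attach a vector $v_P$ to every lifted marked point $P$ by the rule $v_{\tau P}=Dv_P$, starting from $v_1,\dots,v_n$. The map $\tau$ reverses the order and $D$ changes the sign of determinants. So $f(t)=[v_P,v_Q]$ for \emph{every} lift $\{P\prec Q\}$ of a curve $t\neq\delta$. A quadrilateral lifts to one with vertices $P_1\prec P_2\prec P_3\prec P_4$, and (E1) is the Pl\"ucker relation for their vectors.

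The only loop at $i$ disjoint from $\delta$ is $\beta_{ii}$. Thus in (E2) we have $u=\beta_{ii}$ and $\{t,t'\}=\{\gamma_{ii},\delta\}$, and indeed $b_{ii}=d\,c_{ii}$ by \eqref{eq:linear}.

In (E3) we have $\{t,t'\}=\{\beta_{ii},\beta_{jj}\}$ and $\{u,v\}=\{\alpha_{ij},\beta_{ij}\}$ for some $i<j$. By \eqref{eq:cc} and \eqref{eq:linear},
$$c_{ii}c_{jj}=c_{ij}c_{ji}-a_{ij}^2=c_{ij}^2+a_{ij}b_{ij}.$$
Multiplying by $d^2$ gives $b_{ii}b_{jj}=(a_{ij}+b_{ij})^2+d^2a_{ij}b_{ij}$.
\end{proof}

\subsection{Leading monomials}
We order monomials lexicographically, with $z>p_1>\dots>p_n>q_1>\dots>q_n$.

\begin{prop}\label{prop:independent}
The polynomials $f(\sigma)$, where $\sigma$ runs over the compatible families, have distinct leading monomials. In particular they are linearly independent.
\end{prop}

\begin{proof}
The leading monomials of $f(\alpha_{ij})$, $f(\beta_{ij})$, $f(\gamma_{ij})$ and $f(\delta)$ are $p_iq_j$, $z^2q_ip_j$, $zq_ip_j$ and $z$. Let $\sigma$ be compatible, of type $(A,J,e)$. Each curve in \eqref{eq:family} has its first index in the first half of $J$ and its second index in the second half. So the leading monomial of $f(\sigma)$ is $z^{m+e}w$, where
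$$w=q_{j_1}\cdots q_{j_m}\;p_{j_{m+1}}\cdots p_{j_{2m}}\prod_{\alpha_{ij}\in A}p_iq_j .$$
It is enough to recover $A$ and $J$ from $w$. The exponent of $z$ then gives $e$, and Lemma \ref{lem:types} gives $\sigma$.

We do this by matching brackets, with $p_i$ opening and $q_j$ closing. Call a pair $i<j$ \emph{adjacent} if $p_iq_j$ divides $w$ and no variable with index strictly between $i$ and $j$ divides $w$. If $A\neq\emptyset$, then an $\alpha_{ij}\in A$ with $j-i$ minimal gives an adjacent pair, because the type is reduced.

Conversely, let $i<j$ be adjacent. We claim that $\alpha_{ij}\in A$. The factors $p_i$ and $q_j$ cannot both come from $J$, since this would give $j\le j_m\le j_{m+1}\le i$. Suppose that $p_i$ comes from some $\alpha_{il}\in A$, the other case being symmetric. Adjacency gives $l\ge j$, and we are done if $l=j$. If $l>j$, then $j\notin J$, so $q_j$ comes from some $\alpha_{kj}\in A$. Now $k\le i$ by adjacency, and $k\ge i$ by compatibility with $\alpha_{il}$. This proves the claim.

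Thus, if $w$ has an adjacent pair, we have found a member $\alpha_{ij}$ of $A$. We divide $w$ by $p_iq_j$ and conclude by induction. If it has none, then $A=\emptyset$ and $J$ is the multiset of the indices in $w$.
\end{proof}

\begin{corol}\label{cor:model}
There is an isomorphism $\mathcal A_{\SM}\simeq R[f(u)^{-1}\mid u\in\B]$ which sends $x_u$ to $f(u)$ for $u\in\B$. It identifies the quasi-clusters with the sets $\{f(t)\mid t\in T\}$, where $T$ runs over all quasi-triangulations.
\end{corol}

\begin{proof}
Let $T_0$ be the initial quasi-triangulation. Every family supported on $T_0\sqcup\B$ is compatible, so the $f(t)$ with $t\in T_0\sqcup\B$ are algebraically independent by Proposition \ref{prop:independent}. Hence $x_t\mapsto f(t)$ extends to an embedding of $\mathcal F$ in $\Q(z,p_1,\dots,q_n)$. By Proposition \ref{prop:exchange} and induction on the number of quasi-mutations, this embedding sends $x_t$ to $f(t)$ in every quasi-seed reached from the initial one. Since every quasi-triangulation is reached, the corollary follows.
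\end{proof}

\section{Finite type classification}

\begin{theorem}[Dupont--Palesi]\label{thm:classification}
The algebra $\mathcal A_{\SM}$ is of finite type if and only if $\SM$ is a disc with at least four marked points or a M\"obius strip with at least one marked point. These are also the only marked surfaces with finitely many quasi-arcs.
\end{theorem}

\begin{proof}
The disc and the M\"obius strip have finitely many quasi-arcs by Proposition \ref{prop:curves}, hence finitely many quasi-cluster variables by Corollary \ref{cor:model}.

Any other surface has at least two boundary components, or contains a one-holed torus or Klein bottle. Choose a two-sided simple closed curve $\omega$ which is parallel to a boundary component in the first case, and non-separating in the second. The two sides of $\omega$ can be joined to marked points by paths with disjoint interiors. Pushing $\omega$ along these paths gives two loops $u,v$, which are arcs or boundary segments. They bound an annulus with one marked point on each side.

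Triangulate this annulus by two arcs $t_0,t_1$, complete to a triangulation of $\SM$, and take a quasi-seed of $\mathcal A_{\SM}$ with this triangulation. Flipping the two arcs of the annulus alternately produces arcs $t_2,t_3,\dots$. They are the successive Dehn twists of $t_0$ along $\omega$, so there are infinitely many of them. By (E1), their variables satisfy
$$x_{t_{k-1}}x_{t_{k+1}}=x_{t_k}^2+x_ux_v .$$
They are subtraction-free expressions in the variables of the chosen quasi-seed, which we may therefore all specialise to $1$. This gives the sequence $1,1,2,5,13,\dots$, which is strictly increasing from its second term on. So there are infinitely many quasi-cluster variables.
\end{proof}

\subsection{Linear bases in finite type}

\begin{theorem}[Dupont--Palesi]\label{thm:basis}
If $\mathcal A_{\SM}$ is of finite type, then its quasi-cluster monomials are a basis of $\mathcal A_{\SM}$ over $\ZP$.
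\end{theorem}

\begin{proof}
By Theorem \ref{thm:classification}, the surface is a disc or a M\"obius strip. We show that the $f(\sigma)$ with $\sigma$ compatible are a $\Z$-basis of $R$. They are independent by Proposition \ref{prop:independent}, so it remains to see that they span.

Let $F_m\subset R$ be the $\Z$-span of the $f(\sigma)$, where $\sigma$ runs over all families with at most $m$ members of the form $\beta_{ij}$ or $\gamma_{ij}$. Put $F_{-1}=0$. Then $R=\bigcup_m F_m$ and $F_mF_{m'}\subset F_{m+m'}$. Relations \eqref{eq:linear} and \eqref{eq:cc} give
$$b_{ij}\equiv d\,c_{ij},\qquad c_{ji}\equiv c_{ij},\qquad c_{ik}c_{jl}\equiv c_{il}c_{jk}\pmod{F_0}.$$
The last two exchanges generate all permutations of the indices in a product of $c$'s. Hence, for any family $\sigma$ of type $(A,J,e)$ with $|J|=2m$, and for \emph{any} enumeration $k_1,\dots,k_{2m}$ of $J$,
$$f(\sigma)\equiv d^{\,e}f(A)\,c_{k_1k_2}\cdots c_{k_{2m-1}k_{2m}}\pmod{F_{m-1}}.$$
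The class of $f(\sigma)$ in $F_m/F_{m-1}$ thus depends only on the type of $\sigma$, and these classes span $F_m/F_{m-1}$.

Suppose that the type is not reduced. Then either $A$ contains $\alpha_{ik}$ and $\alpha_{jl}$ with $i<j<k<l$, or $A$ contains $\alpha_{ik}$ and $J$ contains $j$ with $i<j<k$. In the first case we apply \eqref{eq:aa}. In the second we enumerate $J$ starting with $j$ and apply \eqref{eq:ac}. Either way, the class becomes the sum of the classes of two types with the same $m$ and $e$. For both of them, the positive integer
$$\ell(A)=\prod_{\alpha_{rs}\in A}(s-r)$$
is strictly smaller. This is clear for \eqref{eq:ac}, and for \eqref{eq:aa} it follows from
$$(k-i)(l-j)=(j-i)(l-k)+(l-i)(k-j).$$
By induction on $\ell(A)$, the classes of reduced types span $F_m/F_{m-1}$. By Lemma \ref{lem:types}, they are classes of compatible families. By induction on $m$, the $f(\sigma)$ with $\sigma$ compatible span $R$.

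Finally, a compatible family splits uniquely into an arbitrary family of boundary segments and a family supported on some quasi-triangulation. By Corollary \ref{cor:model}, $R$ is therefore a free module over $\Z[f(u)\mid u\in\B]$, with the quasi-cluster monomials as a basis. Inverting the $f(u)$ gives the theorem.
\end{proof}

\begin{rmq}
The boundary variables are inverted only in the last line. The quasi-cluster monomials are thus already a basis over $\Z[x_u\mid u\in\B]$ of the ring generated by the quasi-cluster variables and the boundary variables.
\end{rmq}

\end{document}
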